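\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Rm}{\mathrm{Rm}}

\begin{document}

\title{Inhomogeneous critical metrics for quadratic curvature\\ functionals in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the three-sphere, every lens space and every prism manifold carry a metric which is critical, at fixed volume, for the $L^2$-norm of the curvature tensor and is not locally homogeneous. The same holds for $\int(|\Ric|^2+\tau\,\Scal^2)$ for every $\tau>-1/3$ outside an explicit sequence. The proof compares the critical groups of the round metric with the topology of a space of collapsed metrics.
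\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a closed three-manifold and $\tau\in\R$. For a Riemannian metric $g$ on $M$ put
\begin{equation}\label{e:Ftau}
\F_\tau(g)=\int_M\bigl(|\Ric_g|^2+\tau\,\Scal_g^2\bigr)\,d\mathrm{vol}_g .
\end{equation}
We call $g$ a \emph{critical metric} of $\F_\tau$ if it is a stationary point among metrics of the same volume. In dimension three $|\Rm|^2=4|\Ric|^2-\Scal^2$, so $\int|\Rm|^2=4\F_{-1/4}$. The integrand in \eqref{e:Ftau} is a positive definite form in the curvature exactly when $\tau>-1/3$.

The study of these functionals goes back to Berger \cite{Ber}; see also \cite[Chapter 4]{Bes}. Metrics of constant curvature are critical. Tanno \cite{Ta} and Lamontagne \cite{La} found non-Einstein critical metrics among the Berger spheres, and the homogeneous critical metrics were classified by Brozos-V\'azquez, Caeiro-Oliveira and Garc\'{\i}a-R\'{\i}o \cite{BCG}. Anderson \cite{An} studied minimizing sequences for $\int|\Rm|^2$ as an approach to geometrization, and Streets \cite{St} studied its gradient flow. Gursky and Viaclovsky \cite{GV} proved local rigidity and stability of Einstein metrics for ranges of $\tau$. Catino \cite{Ca} proved rigidity under curvature assumptions.

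As far as we know, all known critical metrics of $\int|\Rm|^2$ or $\int|\Ric|^2$ on closed three-manifolds are locally homogeneous, and it has been open whether there are others. For the Einstein--Hilbert functional there are none, because three-dimensional Einstein metrics have constant curvature. We show that the quadratic functionals do have others, already on the sphere.

Regard $S^3$ as the unit sphere in $\mathbb{C}^2$. Let $G\subset O(4)$ be the group generated by the maps which send $(z_1,z_2)$ to $(e^{i\alpha}z_1,z_2)$, to $(\bar z_1,z_2)$ and to $(z_2,z_1)$. Put
\[
\Sigma=\Bigl\{\tfrac13(4j^2+6j+1)\ \Big|\ j=0,1,2,\dots\Bigr\}=\Bigl\{\tfrac13,\tfrac{11}3,\tfrac{29}3,\dots\Bigr\}.
\]

\begin{theorem}\label{th:main}
Let $\tau>-1/3$ and $\tau\notin\Sigma$. Then $\F_\tau$ has a smooth $G$-invariant critical metric on $S^3$ whose Ricci eigenvalues are not all constant. In particular this metric is not locally homogeneous.
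\end{theorem}

\begin{corollary}\label{cor:main}
Let $M$ be $S^3$, a lens space or a prism manifold. Then each of $\int_M|\Rm|^2$ and $\int_M|\Ric|^2$ has a critical metric which is not locally homogeneous. The same is true of $\F_\tau$ for all $\tau$ as in Theorem~\ref{th:main}.
\end{corollary}

(\textbf{Notation}. For a functional $J$ we write $J^c=\{J\le c\}$, and $J^\infty$ is the whole space. Homology is singular homology with integer coefficients. The letters $c,C$ in estimates denote positive constants which may change from line to line. Unless stated otherwise they depend only on $\tau$. We write $f\asymp g$ for $cg\le f\le Cg$.)

Our abstract assumption is the following.

\begin{hypothesis}\label{hyp}
Let $X$ be a closed affine subspace of a real Hilbert space, and let $J\in C^2(X,\R)$ satisfy:
\begin{description}
\item[(C)] Every sequence $(x_k)\subset X$ with $\sup_kJ(x_k)<\infty$ and $(1+\|x_k\|)\|dJ(x_k)\|\to0$ has a convergent subsequence.
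\item[(D)] There are a constant $C_1\ge0$ and a continuous map $h:[0,\infty)\times X\to X$ such that $h(0,x)=x$ and $J(h(s,x))\le J(x)+C_1-s$ for all $s$ and $x$.
\end{description}
\end{hypothesis}

Here is the idea of the proof. The infimum of $\F_\tau$ over unit volume metrics on $S^3$ is zero, because $S^3$ collapses with bounded curvature in the sense of Cheeger and Gromov \cite{CG}. This collapse is the main obstacle to compactness. We turn it into a tool. A $G$-invariant metric is a family of flat tori, and changing their shape in a suitable way multiplies the whole volume element by a constant. A weighted estimate bounds the effect of this change on the curvature by the energy of the metric itself. That single estimate gives both (C) and (D). Under these two conditions a unique critical point would have trivial critical groups, whereas the round metric is nondegenerate for $\tau\notin\Sigma$. The second critical point cannot be a Berger sphere, since the round metric is, up to scaling, the only homogeneous metric in our symmetry class.

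\textsf{Outline of the paper.} Part I contains the abstract argument: Section~\ref{sec:pre} recalls what we need from Morse theory, and Section~\ref{sec:abs} proves an existence criterion. Part II applies it. Section~\ref{sec:set} introduces the reduced functional, Section~\ref{sec:col} verifies Hypothesis~\ref{hyp}, Section~\ref{sec:reg} proves regularity, and Section~\ref{sec:round} treats the round metric and completes the proofs. The Appendix collects the properties of our function space.

\part{Abstract theory}

\section{Preliminaries on critical groups}\label{sec:pre}

Let $X$ be as in Hypothesis~\ref{hyp}. A functional $J\in C^1(X,\R)$ satisfies the \textbf{Cerami condition} if the conclusion of (C) holds for those sequences along which $J$ is bounded. Thus (C) implies the Cerami condition. The \textbf{critical groups} of an isolated critical point $x_0$ with $J(x_0)=c$ are
\[
C_*(J,x_0)=H_*\bigl(J^c,\,J^c\setminus\{x_0\}\bigr).
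\]
We use two standard facts; see \cite[Chapters 5 and 6]{MMP} and \cite[Chapter I]{Ch}.

\begin{theorem}\label{th:morse}
\begin{description}
\item[(i)] Let $J\in C^1(X,\R)$ satisfy the Cerami condition, and let $-\infty<c<d\le\infty$. If $J$ has no critical value in $[c,d]$, then $H_*(J^d,J^c)=0$. If $x_0$ is the only critical point with value in $[c,d]$, and $c<J(x_0)<d$, then $H_*(J^d,J^c)\cong C_*(J,x_0)$.
\item[(ii)] If $J\in C^2(X,\R)$ and $x_0$ is a nondegenerate critical point of finite Morse index $\nu$, then $C_\nu(J,x_0)\cong\mathbb{Z}$.
\end{description}
\end{theorem}

\section{A criterion for a second critical point}\label{sec:abs}

\begin{theorem}\label{th:abs}
Under Hypothesis~\ref{hyp}, let $x_0$ be a nondegenerate critical point of $J$ of finite Morse index. Then $J$ has a critical point different from $x_0$.
\end{theorem}

\begin{proof}
Suppose not, and fix $c<J(x_0)$. By Theorem~\ref{th:morse} we have $H_*(X,J^c)\cong C_*(J,x_0)\ne0$ and $H_*(J^c,J^{c-C_1})=0$. Hence the inclusion
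\[
\iota:(X,J^{c-C_1})\to(X,J^c)
\]
induces a nonzero isomorphism in homology. By (D), each $h(s,\cdot)$ is a map between the same pairs and is homotopic to $\iota$. A relative cycle has compact support, so $h(s,\cdot)$ carries it into $J^c$ when $s$ is large. Thus $\iota_*=0$, a contradiction.
\end{proof}

\begin{remark}
Comparing the critical groups of a known solution with trivial homology at infinity is the method used by Wang \cite{Wa} for superlinear elliptic equations. There the deformation is along rays. Here it will be a collapse.
\end{remark}

\part{Application to quadratic curvature functionals}

Throughout this part $\tau>-1/3$, $\kappa=1+4\tau>-1/3$ and $T=\pi/4$.

\section{The reduced functional}\label{sec:set}

Let $\V$ be the Hilbert space of functions $\varphi\in H^1_{\rm loc}((0,T])$ with
\[
\|\varphi\|^2=\int_0^T\bigl(\varphi'^2+t^{-2}\varphi^2\bigr)\,t\,dt<\infty .
\]
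Such functions are continuous on $[0,T]$ and vanish at $0$ (Lemma~\ref{lem:A}). Define
\[
X=\{x=(w,v)\in\V^2\mid T^{-1}+w(T)+v(T)=0\},\qquad
X_0=\{(\varphi,\psi)\in\V^2\mid\varphi(T)+\psi(T)=0\}.
\]
Thus $X_0$ is the tangent space of $X$. To $x\in X$ we associate the functions
\begin{equation}\label{e:ab}
u=\frac1t+w,\qquad a=t\exp\Bigl(\int_0^tw\Bigr),\qquad b=a(T)\exp\Bigl(-\int_t^Tv\Bigr),\qquad A=ab .
\end{equation}
Then $u=a'/a$, $v=b'/b$, $a(T)=b(T)$ and $u(T)+v(T)=0$. We extend $a,b$ to $[0,2T]$ by $a(t)=b(2T-t)$ and $b(t)=a(2T-t)$. In the coordinates $(z_1,z_2)=(\sin t\,e^{i\theta_1},\cos t\,e^{i\theta_2})$ we obtain a $G$-invariant metric on $S^3$, in general not smooth,
\[
g_x=dt^2+a^2\,d\theta_1^2+b^2\,d\theta_2^2 .
\]
The round metric corresponds to $x_0=(\cot t-1/t,\,-\tan t)$. Put
\begin{equation}\label{e:pqr}
p=u'+u^2=w'+\frac{2w}t+w^2,\qquad q=v'+v^2,\qquad r=uv=\frac vt+wv .
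\end{equation}
The coordinate planes have sectional curvatures $-p,-q,-r$, and the Ricci eigenvalues are $-(p+q)$, $-(p+r)$, $-(q+r)$. Hence $|\Ric|^2+\tau\Scal^2$ equals the positive definite quadratic form
\[
W=W(p,q,r)=p^2+q^2+r^2+\kappa(p+q+r)^2 .
\]
We set
\[
F(x)=\int_0^TWA\,dt,\qquad V(x)=\int_0^TA\,dt,\qquad J=\log F+\tfrac13\log V .
\]
Then $\F_\tau(g_x)=8\pi^2F(x)$ and $\mathrm{vol}(g_x)=8\pi^2V(x)$. We have $F>0$, since $p=r=0$ would give $a=t$ and $v=0$, contrary to $u(T)+v(T)=0$.

By Lemma~\ref{lem:A}, $x\mapsto\log(A/t)$ is a continuous affine map into $C[0,T]$ with compact linear part. Moreover
\begin{equation}\label{e:L}
(p,q,r)=Lx+n(x),\qquad L(w,v)=(w'+2w/t,\ v',\ v/t),\qquad n(w,v)=(w^2,v^2,wv),
\end{equation}
is a continuous polynomial map into $L^2(t\,dt)^3$. Therefore $J\in C^\infty(X,\R)$.

\section{Collapse and compactness}\label{sec:col}

\subsection{A weighted estimate}

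Let $x\in X$. The function $t(|w|+|v|)$ vanishes at $0$ and is at least $1$ at $T$. Let $t_1=t_1(x)\in(0,T)$ be the first point at which it equals $1/2$.

\begin{lemma}\label{lem:est}
For every $x\in X$,
\begin{gather}
\frac{A(t_1)}{t_1^3}+\int_0^{t_1}A\Bigl(w'^2+v'^2+\frac{w^2+v^2}{t^2}\Bigr)dt\le CF,\label{e:est1}\\
\int_{t_1}^TA\bigl(u'^2+v'^2+u^4+v^4\bigr)dt\le CF.\label{e:est2}
\end{gather}
\end{lemma}

\begin{proof}
We use $A'=(u+v)A$ and $\int_0^TA(p^2+q^2+r^2)\le CF$. By \eqref{e:pqr},
\[
\Bigl(\frac{Aw^2}t\Bigr)'=A\Bigl(\frac{2wp}t-(4+tw-tv)\frac{w^2}{t^2}\Bigr),\qquad
\Bigl(\frac{Av^2}t\Bigr)'=A\Bigl(\frac{2vq}t+(tw-tv)\frac{v^2}{t^2}\Bigr).
\]
Both $Aw^2/t$ and $Av^2/t$ tend to $0$ as $t\to0$. On $(0,t_1]$ we have $4+tw-tv\ge3$, so the first identity gives
\[
\frac{Aw^2}{t}\Big|_{t_1}+2\int_0^{t_1}\frac{Aw^2}{t^2}\le\int_0^{t_1}Ap^2 .
\]
On the same interval $u\ge1/(2t)$, and hence $|v|/t\le2|r|$. So the second identity gives $(Av^2/t)|_{t_1}\le CF$. Now \eqref{e:est1} follows from $(w^2+v^2)(t_1)\ge1/(8t_1^2)$ and the formulas $w'=p-(2+tw)w/t$ and $v'=q-(tv)v/t$.

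Next,
\[
\bigl(A(u^3+v^3)\bigr)'=A\bigl(u^2(3p+r)+v^2(3q+r)-2(u^4+v^4)\bigr),
\]
and $u^3+v^3$ vanishes at $T$. Therefore
\[
2\int_{t_1}^TA(u^4+v^4)=\bigl(A(u^3+v^3)\bigr)(t_1)+\int_{t_1}^TA\bigl(u^2(3p+r)+v^2(3q+r)\bigr).
\]
The first term on the right is at most $CA(t_1)/t_1^3\le CF$. Young's inequality now gives $\int_{t_1}^TA(u^4+v^4)\le CF$. Since $u'=p-u^2$ and $v'=q-v^2$, we obtain \eqref{e:est2}.
\end{proof}

For $x\in X$ and $\varphi\in\V$ put
\[
D(x)=\int_0^{t_1}(|w|+|v|)+\int_{t_1}^T(|u|+|v|),\qquad
N_x(\varphi)=\int_0^TA\bigl(\varphi'^2+(u^2+v^2)\varphi^2+\varphi^4\bigr).
\]

\begin{lemma}\label{lem:phi}
There is a constant $C_0=C_0(\tau)$ such that for every $x\in X$ some $\varphi\in\V$ satisfies
\[
\int_0^T\varphi\ge\frac14+D(x),\qquad N_x(\varphi)<C_0F(x),\qquad\|\varphi\|\le C_0\|x\| .
\]
\end{lemma}

\begin{proof}
Define
\[
\varphi=|w|+|v|+\gamma\,t/t_1^2\quad\text{on }[0,t_1],\qquad \varphi=2(|u|+|v|)\quad\text{on }[t_1,T],
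\]
where the constant $\gamma$ makes $\varphi$ continuous. Since $t_1(|u|+|v|)(t_1)\in[\frac12,\frac32]$, we have $\gamma\in[\frac12,\frac52]$. This gives the first inequality.

On $(0,t_1]$ the function $A$ increases, and $|u|,|v|,\varphi\le3/t$. So the part of $N_x(\varphi)$ over this interval is at most a constant times the left side of \eqref{e:est1}. The remaining part is bounded by \eqref{e:est2}. Finally $\|\varphi\|\le C(\|x\|+1/t_1)$, and $1/t_1=2(|w|+|v|)(t_1)\le4\|x\|$.\end{proof}

\subsection{The collapsing deformation}

For $\varphi\in\V$ put $\Phi=\int_0^T\varphi$ and $x_s=x+s(\varphi,-\varphi)\in X$. By \eqref{e:ab}, passing from $x$ to $x_s$ adds $s\int_0^t\varphi$ to $\log a$ and $s\Phi+s\int_t^T\varphi$ to $\log b$. Hence $A$ is multiplied by the \emph{constant} $e^{2s\Phi}$. The functions $p,q,r$ become
\[
p_s=p+s(\varphi'+2u\varphi)+s^2\varphi^2,\quad
q_s=q-s(\varphi'+2v\varphi)+s^2\varphi^2,\quad
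r_s=r+s(v-u)\varphi-s^2\varphi^2 .
\]
Consequently
\[
J(x_s)=J(x)+\frac83s\Phi+\log\Bigl(\frac1{F(x)}\int_0^TW(p_s,q_s,r_s)A\Bigr).
\]
If $N_x(\varphi)<C_0F(x)$, the Cauchy--Schwarz inequality yields
\begin{gather}
dJ(x)[(\varphi,-\varphi)]\ge\tfrac83\Phi-C,\label{e:der}\\
J(x_{-s})\le J(x)-\tfrac83s\Phi+\log\bigl(C(1+s^4)\bigr)\qquad(s\ge0).\label{e:dec}
\end{gather}

\begin{proposition}\label{prop:hyp}
The functional $J$ satisfies Hypothesis~\ref{hyp}.
\end{proposition}

\begin{proof}
\textbf{Step 1}. \emph{Condition} (D). For each $x$, the set of $\varphi\in\V$ with $\int\varphi>1/5$ and $N_x(\varphi)<C_0F(x)$ is convex. It is nonempty by Lemma~\ref{lem:phi}. For fixed $\varphi$ these conditions are open in $x$. A partition of unity therefore gives a continuous map $x\mapsto\varphi_x\in\V$ such that $\varphi_x$ satisfies them at $x$. Put $h(s,x)=x-2s(\varphi_x,-\varphi_x)$. By \eqref{e:dec},
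\[
J(h(s,x))\le J(x)-\tfrac{16}{15}s+\log\bigl(C(1+16s^4)\bigr)\le J(x)+C_1-s
\]
for a suitable $C_1>0$.

\textbf{Step 2}. \emph{A sequence $(x_k)$ as in} (C) \emph{is bounded.} In this step and the next, constants may depend on the sequence but not on $k$. Apply \eqref{e:der} at $x_k$ with the function from Lemma~\ref{lem:phi}. The left side tends to $0$, so $D(x_k)\le C$.

We drop the index $k$. The bound on $D$ gives $a\asymp\min\{t,t_1\}$ and $b\asymp b(T)=a(T)\asymp t_1$ on $(0,T]$. Hence $V\asymp t_1^2$, and $F\ge c/t_1$ by \eqref{e:est1}. Thus
\[
C\ge e^{J}=FV^{1/3}\ge c\,t_1^{-1/3},
\]
so $t_1\ge c$. It follows that $A\asymp t$, $V\asymp1$ and $F\asymp1$. Now \eqref{e:est1} and \eqref{e:est2} give $\|x_k\|\le C$.

\textbf{Step 3}. \emph{Convergence.} Pass to a subsequence with $x_k\rightharpoonup x\in X$, and put $\xi_k=x_k-x$. By Lemma~\ref{lem:A}, $A_k/t\to A/t$ uniformly, and the derivative of $\log A$ in the direction $\xi_k$ tends to $0$ uniformly. Also $n(x_k)\to n(x)$ and $dn(x_k)\xi_k\to0$ in $L^2(t\,dt)^3$. Write $W(\cdot,\cdot)$ for the symmetric bilinear form of $W$. Then $dJ(x_k)[\xi_k]\to0$ implies
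\[
\int_0^TW\bigl(Lx_k+n(x_k),L\xi_k\bigr)A_k\to0 .
\]
The same limit holds with $Lx$ in place of $Lx_k$, because $L\xi_k\rightharpoonup0$. Subtracting, we get $\int_0^TW(L\xi_k)A_k\to0$. By Lemma~\ref{lem:A}(iii), $\xi_k\to0$.
\end{proof}

\section{Regularity of critical points}\label{sec:reg}

\subsection{The Euler--Lagrange equations}

For $x\in X$ put
\[
\mu=\frac F{3V},\qquad\ell=W+\mu,\qquad E=F+\mu V,\qquad I(t)=\frac12\int_0^tA\ell,
\]
so that $I(T)=E/2$, and
\[
(P,Q,R)=(p,q,r)+\kappa(p+q+r)(1,1,1).
\]
Then $W=pP+qQ+rR$ and $dW=2(P\,dp+Q\,dq+R\,dr)$. Since $1+2\kappa>0$, the functions $p,q$ are linear combinations of $P,Q,r$.

We have $F\,dJ=dF+\mu\,dV$. In a direction $(\varphi,\psi)\in X_0$, the derivative of $\log A$ is $\int_0^t\varphi+\int_0^T\varphi-\int_t^T\psi$. Fubini's theorem gives
\begin{equation}\label{e:weak}
\begin{split}
\frac F2\,dJ(x)[(\varphi,\psi)]=\int_0^T\Bigl\{&AP\varphi'+\bigl(E-I+A(2uP+vR)\bigr)\varphi\\
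&+AQ\psi'+\bigl(-I+A(2vQ+uR)\bigr)\psi\Bigr\}dt .
\end{split}
\end{equation}
Hence a critical point satisfies
\begin{equation}\label{e:EL}
(AP)'=E-I+A(2uP+vR),\qquad(AQ)'=-I+A(2vQ+uR),\qquad P(T)=Q(T).
\end{equation}
Together with $u'=p-u^2$, $v'=q-v^2$, $A'=(u+v)A$ and $I'=A\ell/2$, this is a first order system for $(A,u,v,P,Q,I)$ with smooth right side on $\{A>0\}$. So its solution is smooth on $(0,T]$. The system is invariant under
\[
(t,A,u,v,P,Q,I)\mapsto(2T-t,A,-v,-u,Q,P,E-I),
\]
and this map fixes the data at $t=T$. Hence the extensions of $a,b$ are smooth on $(0,2T)$.

We now derive some consequences of \eqref{e:EL}. Put
\[
Z_1=E-I+AuP,\qquad Z_2=-I+AvQ .
\]
Since $(Au)'=A(p+r)$ and $(Av)'=A(q+r)$, we get
\begin{gather}
P'=v(r-p)+\frac{Z_1}A,\qquad Q'=u(r-q)+\frac{Z_2}A,\qquad r'=v(p-r)+u(q-r),\label{e:PQr}\\
Z_1'=uZ_1+A\bigl(pP+rR-\tfrac\ell2\bigr),\qquad Z_2'=vZ_2+A\bigl(qQ+rR-\tfrac\ell2\bigr).\label{e:Z}
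\end{gather}
The function
\begin{equation}\label{e:H}
\mathcal H=A\bigl(pP+qQ-\tfrac\ell2\bigr)-uZ_1-vZ_2
\end{equation}
is constant. To see this, differentiate and substitute \eqref{e:PQr}, the relation $\ell'/2=Pp'+Qq'+Rr'$, the identity $(uZ_1)'=pZ_1+uA(pP+rR-\ell/2)$, and its analogue for $vZ_2$. All terms cancel. Adding the equations \eqref{e:Z} gives
\begin{equation}\label{e:vir}
(Z_1+Z_2)'=-\mathcal H+\tfrac12A(W-3\mu),\qquad(Z_1+Z_2)(T)=0 .
\end{equation}
Finally put $Y=Q+r$. From \eqref{e:EL}, written as $(bP/a)'=(E-I+AvR)/a^2$, and from \eqref{e:PQr},
\begin{equation}\label{e:PY}
b(t)P(t)=a(t)\Bigl(P(T)-\int_t^T\frac{E-I+AvR}{a^2}\Bigr),\qquad Y'=v(p-r+Q)-\frac IA .
\end{equation}
Note that $P=(1+\kappa)p+\kappa(q+r)$ and $Y=\kappa p+(1+\kappa)(q+r)$. So $p$ and $q+r$ are linear combinations of $P$ and $Y$.

\subsection{Smoothness at the singular orbits}

\begin{theorem}\label{th:reg}
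If $x\in X$ is a critical point of $J$, then $g_x$ is a smooth critical metric of $\F_\tau$ on $S^3$.
\end{theorem}

\begin{proof}
Put $\hat w=w/t$, $\hat v=v/t$, $B=A/t$ and $\hat I=I/t^2$. Integrating $(t^2w)'=t^2(p-w^2)$, $(tv)'=t(q+r-v^2-wv)$ and $I'=tB\ell/2$ from $0$, we get
\begin{equation}\label{e:avg}
\begin{gathered}
\hat w(t)=\int_0^1\sigma^2(p-w^2)(\sigma t)\,d\sigma,\qquad
\hat v(t)=\int_0^1\sigma(q+r-v^2-wv)(\sigma t)\,d\sigma,\\
\hat I(t)=\frac12\int_0^1\sigma(B\ell)(\sigma t)\,d\sigma .
\end{gathered}
\end{equation}

\textbf{Step 1}. \emph{Continuity at $0$.} As $t\to0$ we have $a/t\to1$, $I\to0$, $v\to0$ and $a(t)\int_t^Ta^{-2}\to1$. For $0<t<\epsilon$, the Cauchy--Schwarz inequality gives
\[
t\int_t^T\frac{|vR|}s\,ds\le t\int_\epsilon^T\frac{|vR|}s\,ds+\|R\|_{L^2(s\,ds)}\sup_{[0,\epsilon]}|v| ,
\]
so the left side tends to $0$. By \eqref{e:PY}, $P$ extends continuously to $0$, with $b(0)P(0)=-E$.

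The function $v(p-r+Q)$ is integrable, because $v\in L^2(dt/t)$ and $p,r,Q\in L^2(t\,dt)$. Also $I/A=O(1/t)$. Hence $Y=O(|\log t|)$, and the same bound holds for $p$ and $q+r$. By \eqref{e:avg} it holds for $\hat v$, and so for $r$ and $q$. Therefore $I=O(t^2\log^2t)$, and $Y'$ is integrable. Thus $Y$, $p$ and $q+r$ are continuous on $[0,T]$. By \eqref{e:avg}, so are $\hat w$, $\hat v$, $r$, $q$ and $\hat I$.

\textbf{Step 2}. \emph{The constant $\mathcal H$ vanishes.} Since $Au=a'b\to b(0)$, Step 1 gives $Z_1\to0$ and $Z_2\to0$ as $t\to0$. Integrating \eqref{e:vir}, we find $T\mathcal H=\frac12(F-3\mu V)=0$.

\textbf{Step 3}. \emph{Smoothness.} We have
\[
\frac{Z_2}A=t\Bigl(\hat vQ-\frac{\hat I}B\Bigr),\qquad
\frac{Z_1}A=\frac t{1+t^2\hat w}\Bigl(pP+qQ-\frac\ell2-v\frac{Z_2}A\Bigr),
\]
where the second formula holds near $0$ by Step 2. Let $y=(P,Y,B,\hat w,\hat v,\hat I)$. By \eqref{e:PQr} and $B'=t(\hat w+\hat v)B$, there is a smooth map $\Gamma$ such that near $t=0$
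\[
(P,Y,B)'=t\,\Gamma(t^2,y),\qquad w'=p-2\hat w-w^2,\qquad v'=q-v^2 .
\]
Here $p,q,r$ are polynomials in $t^2$ and $y$. Extend $y$ evenly to $t<0$, so that $w$ and $v$ are odd. These equations and \eqref{e:avg} then hold on an interval around $0$, on which $y$ is continuous.

If $y\in C^k$, the equations show that $P,Y,B,w,v\in C^{k+1}$. So $p$ and $q+r$ are $C^{k+1}$. By \eqref{e:avg}, first $\hat w,\hat v$ and then $\hat I$ are $C^{k+1}$. Hence $y\in C^\infty$. It follows that $a$ is smooth and odd with $a'(0)=1$, and that $b$ is smooth, even and positive. These are the conditions for $g_x$ to be smooth along the circle $t=0$; see \cite[Chapter 1]{Pe}. By symmetry it is smooth along $t=2T$ as well.

\textbf{Step 4}. \emph{Criticality.} Fix the number $\mu$, and let $\mathcal E$ be the $L^2$-gradient of $\F_\tau+\mu\,\mathrm{vol}$ at $g_x$. It is a smooth $G$-invariant symmetric $2$-tensor, and it is divergence free by diffeomorphism invariance. By $G$-invariance it is diagonal in the frame $\partial_t,\ a^{-1}\partial_{\theta_1},\ b^{-1}\partial_{\theta_2}$, with entries $\mathcal E_0,\mathcal E_1,\mathcal E_2$ depending only on $t$.

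For $\eta_1,\eta_2\in C_c^\infty(0,T)$, the direction $(\eta_1',\eta_2')\in X_0$ varies $\log a$ by $\eta_1$ and $\log b$ by $\eta_2$. Hence $\mathcal E_1=\mathcal E_2=0$. The divergence identity now reads $(A\mathcal E_0)'=0$. As $\mathcal E_0$ is bounded and $A(0)=0$, we conclude that $\mathcal E=0$.
\end{proof}

\section{The round metric and the proof of the main results}\label{sec:round}

\subsection{Nondegeneracy}

At $x_0$ we have $a=\sin t$, $b=\cos t$, $p=q=r=-1$, and
\[
\mu=1+3\kappa=4+12\tau>0,\qquad P=Q=R=-\mu,\qquad \ell=4\mu,\qquad I=\mu\sin^2t,\qquad E=\mu .
\]
Thus $Z_1=Z_2=0$ and \eqref{e:EL} holds. By \eqref{e:weak}, $x_0$ is a critical point of $J$.

\begin{proposition}\label{prop:nondeg}
The critical point $x_0$ has finite Morse index. It is nondegenerate if $\tau\notin\Sigma$.
\end{proposition}

\begin{proof}
By \eqref{e:L} and Lemma~\ref{lem:A}, the Hessian of $J$ at $x_0$ is the sum of the coercive form $\xi\mapsto\frac2F\int_0^TW(L\xi)A$ and a compact form. So the Morse index is finite, and it suffices to show that the kernel is trivial.

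Let $\xi=(\varphi,\psi)\in X_0$ be in the kernel, and let $\delta$ denote the derivative at $x_0$ in the direction $\xi$. Differentiating \eqref{e:weak} shows that $\xi$ solves the linearization of \eqref{e:EL}. In particular $\xi$ is smooth on $(0,T]$. The relations \eqref{e:PQr}--\eqref{e:PY}, including $\mathcal H'=0$, hold along $x_0+s\xi$ up to errors which are linear in the residuals of \eqref{e:EL}. So their linearizations hold too.

\textbf{Step 1}. \emph{Behaviour at $0$.} The function $\delta\log A$ is bounded, and $\delta\log a\to0$ as $t\to0$. Since $\delta\ell\in L^2(t\,dt)$, we have $\delta I=O(t)$. Since $v=O(t)$ at $x_0$, we have $|\delta(AvR)|/a^2\le C(t^{-1}+|\delta R|)$, with $C$ depending on $\xi$. The linearization of \eqref{e:PY} therefore shows that $\delta(bP)\to-\delta E$ and that $\delta Y'$ is integrable.

So $\delta p$ and $\delta(q+r)$ are bounded. By \eqref{e:avg}, $\psi/t$ is bounded, and hence so are $\delta r$ and $\delta q$. It follows that $\delta Z_1\to0$ and $\delta Z_2\to0$. Integrating the linearization of \eqref{e:vir} gives $T\delta\mathcal H=\frac12\delta(F-3\mu V)=0$.

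\textbf{Step 2}. \emph{The linearized system.} Put $\omega=\frac13(\delta p+\delta q+\delta r)$ and
\[
(\zeta_1,\zeta_2,\zeta_3)=(\delta p-\omega,\ \delta q-\omega,\ \delta r-\omega),\qquad
f=\mu\omega+\tfrac12\delta\mu,\qquad m_i=\delta Z_i/A .
\]
Here $\delta\mu$ is a constant and $\zeta_1+\zeta_2+\zeta_3=0$. One computes
\[
\delta P=\zeta_1+\mu\omega,\qquad \delta\bigl(pP+rR-\tfrac\ell2\bigr)=(\mu+1)\zeta_2-f,
\]
and likewise for the permuted expressions. Thus \eqref{e:PQr}, \eqref{e:Z} and $\delta\mathcal H=0$ give
\begin{gather}
\begin{gathered}
\zeta_1'+f'=v(\zeta_3-\zeta_1)+m_1,\qquad\zeta_2'+f'=u(\zeta_3-\zeta_2)+m_2,\\
\zeta_3'+f'/\mu=v(\zeta_1-\zeta_3)+u(\zeta_2-\zeta_3),
\end{gathered}\label{e:lin1}\\
\begin{gathered}
m_1'+vm_1=(\mu+1)\zeta_2-f,\qquad m_2'+um_2=(\mu+1)\zeta_1-f,\\
um_1+vm_2=(\mu+1)\zeta_3-f,
\end{gathered}\label{e:lin2}
\end{gather}
where $u=\cot t$ and $v=-\tan t$. At $t=T$ we have $m_1+m_2=0$ and $\zeta_1=\zeta_2$.

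\textbf{Step 3}. \emph{The function $f$ vanishes.} The sum of \eqref{e:lin1} is $(2+1/\mu)f'=m_1+m_2$. The sum of \eqref{e:lin2} is $(m_1+m_2)'+(u+v)(m_1+m_2)=-3f$. Hence
\[
f''+(u+v)f'+\frac{3\mu}{2\mu+1}f=0,\qquad f'(T)=0 .
\]
Extend $f$ evenly about $T$. It becomes a bounded solution of $\Delta f+\frac{3\mu}{2\mu+1}f=0$ on the round sphere with two circles removed. Such singularities are removable. Since $0<3\mu/(2\mu+1)<3/2$ and the first positive eigenvalue of $S^3$ is $3$, we get $f=0$.

\textbf{Step 4}. \emph{The functions $\zeta_i$ vanish.} Now $m_1=-m_2=:m$, and \eqref{e:lin2} becomes
\[
(\mu+1)\zeta_1=-m'-um,\qquad(\mu+1)\zeta_2=m'+vm,\qquad(\mu+1)\zeta_3=(u-v)m .
\]
So $m$ is bounded and $m'(T)=0$. Substitution in the first equation of \eqref{e:lin1} gives
\[
m''+(u+v)m'-\Bigl(\frac1{\sin^2t}+\frac1{\cos^2t}\Bigr)m+\mu m=0 .
\]
Extend $m$ evenly about $T$. If $m\ne0$, then as in Step 3 the function $m(t)e^{i(\theta_1+\theta_2)}$ is an eigenfunction of the round sphere with eigenvalue $\mu$. The eigenfunctions of this form are given by
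\[
m=\mathrm{const}\cdot\sin t\cos t\;P_k^{(1,1)}(\cos2t),\qquad\mu=(2k+2)(2k+4),\qquad k\ge0,
\]
where $P_k^{(1,1)}$ is the Jacobi polynomial. Evenness about $T$ forces $k=2j$. Then $4+12\tau=(4j+2)(4j+4)$, that is, $\tau\in\Sigma$. Hence $m=0$ and $\zeta_1=\zeta_2=\zeta_3=0$.

\textbf{Step 5}. \emph{Conclusion.} We have shown that $\delta p=\delta q=\omega$ and that $\omega$ is constant. Thus $(a^2\varphi)'=\omega a^2$ and $(b^2\psi)'=\omega b^2$, with $\varphi(0)=\psi(0)=0$. If $\omega\neq0$, then $\varphi(T)$ and $\psi(T)$ both have the sign of $\omega$, contrary to $\varphi(T)+\psi(T)=0$. So $\omega=0$ and $\xi=0$.
\end{proof}

\subsection{Existence of inhomogeneous critical metrics}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Propositions~\ref{prop:hyp} and \ref{prop:nondeg} and Theorem~\ref{th:abs}, $J$ has a critical point $x\ne x_0$. By Theorem~\ref{th:reg}, $g_x$ is a smooth $G$-invariant critical metric.

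Suppose that its Ricci eigenvalues are constant. Then the continuous functions $p,q,r$ take finitely many values, so they are constant. We have $q(0)=v'(0)=r(0)$, and $P(T)=Q(T)$ means $p(T)=q(T)$. Hence $g_x$ has constant curvature, which on $S^3$ must be positive, say $k^2$ with $k>0$. Then $a=k^{-1}\sin kt$ and $b=b(0)\cos kt$, with $kT<\pi/2$. The condition $u(T)+v(T)=0$ gives $k=1$. So $x=x_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We can write $M=S^3/\Lambda$, where $\Lambda\subset U(2)$ acts freely and has an abelian subgroup of index at most two. After conjugation, $\Lambda$ consists of diagonal and antidiagonal matrices, so $\Lambda\subset G$. The metric of Theorem~\ref{th:main} descends to $M$. It remains critical because the Euler--Lagrange equation is local. The two named functionals correspond to $\tau=-1/4$ and $\tau=0$, and neither value lies in $\Sigma$.
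\end{proof}

\begin{remark}
The metrics of Theorem~\ref{th:main} have orientation-reversing isometries, unlike the Berger spheres of \cite{Ta,La}. The first exceptional value $1/3$ is the upper end of the interval on which the round sphere was shown in \cite{GV} to be a strict local minimizer. Steps 3 and 4 above are the $G$-invariant counterparts of the conformal and transverse-traceless parts of the second variation computed there. We make no claim for $\tau\in\Sigma$ or $\tau\le-1/3$, and we do not know whether the new critical metric is unique in its symmetry class.
\end{remark}

\part{Appendix}
\appendix

\section{The space $\V$}

\begin{lemma}\label{lem:A}
\begin{description}
\item[(i)] Every $\varphi\in\V$ extends continuously to $[0,T]$, with $\varphi(0)=0$ and $\sup|\varphi|\le\|\varphi\|$.
\item[(ii)] The embedding $\V\subset L^k(0,T)$ is compact for $1\le k<\infty$.
\item[(iii)] The operator $L:\V^2\to L^2(t\,dt)^3$ in \eqref{e:L} is bounded, and $\|Lx\|\ge\|x\|$.
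\end{description}
\end{lemma}

\begin{proof}
The substitution $t=e^s$ identifies $\V$ isometrically with $H^1(-\infty,\log T)$. This gives (i). By (i), a weakly convergent sequence converges pointwise and boundedly, so (ii) follows from dominated convergence. The operator $L$ is clearly bounded, and
\[
\int_0^T\Bigl(w'+\frac{2w}t\Bigr)^2t\,dt=\int_0^T\Bigl(w'^2+\frac{4w^2}{t^2}\Bigr)t\,dt+2w(T)^2\ge\|w\|^2 .
\]
The other two components of $L(w,v)$ contribute exactly $\|v\|^2$, which proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} M. T. Anderson, Extrema of curvature functionals on the space of metrics on 3-manifolds, \emph{Calc. Var. Partial Differential Equations} \textbf{5} (1997), 199--269.

\bibitem{Ber} M. Berger, Quelques formules de variation pour une structure riemannienne, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{3} (1970), 285--294.

\bibitem{Bes} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

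\bibitem{BCG} M. Brozos-V\'azquez, S. Caeiro-Oliveira and E. Garc\'{\i}a-R\'{\i}o, Three-dimensional homogeneous critical metrics for quadratic curvature functionals, \emph{Ann. Mat. Pura Appl.} \textbf{200} (2021), 363--378.

\bibitem{Ca} G. Catino, Some rigidity results on critical metrics for quadratic functionals, \emph{Calc. Var. Partial Differential Equations} \textbf{54} (2015), 2921--2937.

\bibitem{Ch} K.-C. Chang, \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, 1993.

\bibitem{CG} J. Cheeger and M. Gromov, Collapsing Riemannian manifolds while keeping their curvature bounded I, \emph{J. Differential Geom.} \textbf{23} (1986), 309--346.

\bibitem{GV} M. J. Gursky and J. A. Viaclovsky, Rigidity and stability of Einstein metrics for quadratic curvature functionals, \emph{J. Reine Angew. Math.} \textbf{700} (2015), 37--91.

\bibitem{La} F. Lamontagne, A critical metric for the $L^2$-norm of the curvature tensor on $S^3$, \emph{Proc. Amer. Math. Soc.} \textbf{126} (1998), 589--593.

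\bibitem{MMP} D. Motreanu, V. V. Motreanu and N. Papageorgiou, \emph{Topological and Variational Methods with Applications to Nonlinear Boundary Value Problems}, Springer, 2014.

\bibitem{Pe} P. Petersen, \emph{Riemannian Geometry}, 3rd ed., Springer, 2016.

\bibitem{St} J. Streets, Collapsing in the $L^2$ curvature flow, \emph{Comm. Partial Differential Equations} \textbf{38} (2013), 985--1014.

\bibitem{Ta} S. Tanno, Deformations of Riemannian metrics on 3-dimensional manifolds, \emph{T\^ohoku Math. J.} \textbf{27} (1975), 437--444.

\bibitem{Wa} Z.-Q. Wang, On a superlinear elliptic equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{8} (1991), 43--57.

\end{thebibliography}

\end{document}
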